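\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KNZ}{\mathcal{K}^{\mathrm{NZ}}}
\newcommand{\Set}{\mathsf{S}}
\newcommand{\Cone}{\mathsf{C}}

\begin{document}

\title{Local and non-local master equations beyond commutativity: necessary and sufficient conditions for a common structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dynamics of an open quantum system can be described by a time-local generator or by a memory kernel. For commuting diagonalizable generators, Megier, Smirne and Vacchini showed that the two share a damping basis and that their eigenvalues determine each other one by one. Here we find the exact range of this connection. The eigenvalue relations hold for all dynamics built from a given set of generators if and only if the set is simultaneously triangularizable. We characterize the Lindbladian forms common to both equations. If one equation contains a single generator with a non-constant analytic rate, we prove that the other one spans the whole algebra of that generator. We then classify the sets of generators for which the Redfield-like approximation preserves CP-divisibility and, in dimension at least three, P-divisibility. Finally, we show that this approximation is completely positive for every CP-divisible Pauli or generalized Pauli dynamics.
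\end{abstract}

\noindent{\it Keywords\/}: open quantum systems, memory kernels, time-local generators, divisibility, renewal functions

\section{Introduction}

A quantum system in contact with an environment follows a semigroup, with a generator of Gorini-Kossakowski-Sudarshan-Lindblad (GKSL) form \cite{GKS,Lindblad}, only in limiting regimes. Outside of them one uses either a time-convolutionless equation or a Nakajima-Zwanzig equation with a memory kernel \cite{BP}. Divisibility and decoherence channels are read from the first \cite{Hall,BLPV}, while microscopic methods often deliver the second. One therefore wants to know which features of one equation carry over to the other.

It was noticed early that the two equations can have different analytic behaviour \cite{CK} and different Lindblad operators \cite{SV}. Megier, Smirne and Vacchini \cite{MSV} gave a systematic account for commutative diagonalizable dynamics. In that case the generator and the kernel have the same damping basis \cite{BE}, and each eigenvalue of one is a transform of a single eigenvalue of the other. They found the same relations for phase-covariant qubit dynamics and left the general extension open. They also showed that one non-zero eigenvalue suffices for the Lindbladian form to be shared. Under this condition a Redfield-like approximation preserves divisibility, and for Pauli maps it preserves P-divisibility. Semi-Markov examples were added in \cite{MSV2}.

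For arbitrary dynamics, Nestmann, Bruch and Wegewijs \cite{NBW} expressed the generator as a fixed point of a functional of the kernel. Its long-time limit has been controlled for weak memory \cite{Brandner}, and its expansion in powers of the kernel has been used to study late-time tails \cite{CCD}. The kernel can in turn be computed from the dynamical map through a Volterra equation \cite{Kidon}. These results convert one equation into the other. They do not say when the conversion splits into scalar problems, or when it leaves the operator structure unchanged.

The first aim of this paper is to answer these two questions with conditions that are necessary as well as sufficient. The scalar relations of \cite{MSV} turn out to require neither commutativity nor diagonalizability, and to stop exactly at simultaneous triangularizability. A Lindbladian form is shared exactly when it is closed under composition. Moreover, for a generator $\gamma(t)\LL$ the additional terms seen in the examples of \cite{MSV,MSV2} are unavoidable: apart from semigroups, every analytic rate produces as many of them as the algebra of $\LL$ allows.

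The second aim concerns the Redfield-like approximation. We determine all sets of generators for which it preserves CP-divisibility, and do the same for P-divisibility beyond the qubit. They include non-commuting sets, but in each of them every generator has just one non-zero eigenvalue. On the positive side, the loss of CP-divisibility found in \cite{MSV} for Pauli maps never leads to an unphysical evolution. This rests on an inequality for renewal functions which we have not found in the literature.

The paper is arranged as follows. Section \ref{sec:structure} treats the exact equations. The main result, Proposition \ref{prop:tri}, is in Section \ref{sec:connection}, and the Lindbladian form is studied in Section \ref{sec:lindblad}. Section \ref{sec:red} deals with the divisibility and the complete positivity of the approximated dynamics, and Section \ref{sec:summary} concludes. The longer proofs are in the appendices.

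\section{Structure of the two master equations}\label{sec:structure}

Let the system have a Hilbert space $\mathcal H$ of finite dimension $N$. The dynamical maps $\Lambda_t$ act on $\mathcal B(\mathcal H)$, start from $\Lambda_0=\id$, and obey
\begin{equation}\label{eq:me}
\dot\Lambda_t=\G_t\Lambda_t,\qquad\qquad
\dot\Lambda_t=\int_0^t\dd s\,\KNZ_{t-s}\Lambda_s\equiv(\KNZ*\Lambda)_t .
\end{equation}
Here $\G_t$ is the time-local generator, denoted $\mathcal K^{\mathrm{TCL}}_t$ in \cite{MSV}. We take it to be piecewise continuous and right-continuous. When the kernel is the given object, $\G_t$ is considered up to the first time at which $\Lambda_t$ is not invertible.

\subsection{The integrated kernel}

The memory kernel may contain $\delta$-functions, so we work with its primitive $\R_t=\int_0^t\dd s\,\KNZ_s$, which includes any instantaneous term. For smooth $\R$ one has $\KNZ_t=\R_0\,\delta(t)+\dot\R_t$. In general $\KNZ$ is the distributional derivative of $\R$, extended by zero to $t<0$. The second equation in (\ref{eq:me}) then reads $\Lambda=\id+\R*\Lambda$. In terms of $\F_t=\dot\Lambda_t$ this is the standard relation $\F=\R+\R*\F$ \cite{Kidon,MSV2}, solved by
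\begin{equation}\label{eq:series}
\R=\sum_{j\ge1}(-1)^{j+1}\F^{*j},\qquad\qquad \F=\sum_{j\ge1}\R^{*j}.
\end{equation}
Both series converge uniformly on bounded intervals, because a function bounded by $C$ has $j$-fold convolution bounded by $C^jt^{j-1}/(j-1)!$. In particular $\R*\F=\F*\R$ and $\Lambda=\id+\Lambda*\R$.

For a scalar function $g$ we define in the same way
\begin{equation}\label{eq:scalar}
m(t)=e^{\int_0^t\dd s\,g(s)},\qquad\qquad r[g]=\sum_{j\ge1}(-1)^{j+1}\dot m^{*j}.
\end{equation}
The corresponding scalar kernel has Laplace transform $u\,\widetilde{\dot m}(u)/(1+\widetilde{\dot m}(u))$, whenever this exists. Proposition 1 of \cite{MSV} thus says that, for commutative diagonalizable dynamics, an eigenvalue $g_\alpha$ of $\G$ corresponds to the eigenvalue $r[g_\alpha]$ of $\R$.

\subsection{Connection between the representations without commutativity}\label{sec:connection}

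We start from an elementary rearrangement of Eq.~(\ref{eq:series}), valid for every dynamics.

\begin{prop}\label{prop:gen}
Let $A$ be any fixed superoperator and $\Delta_t=(\G_t-A)\Lambda_t$. Then
\begin{equation}\label{eq:key}
\R-A=\Delta-\Delta*\R,\qquad\qquad \Delta=(\R-A)+(\R-A)*\F .
\end{equation}
In particular,
\begin{equation}\label{eq:linear}
\R_t=\G_t+\int_0^t\dd s\,(\G_t-\G_s)\Lambda_s\R_{t-s}.
\end{equation}
Moreover, the families $\{\G_t\}$ and $\{\R_t\}$ generate the same real algebra.
\end{prop}

\begin{proof}
Insert $\F=\Delta+A\Lambda$ into $\R=\F-\F*\R$ and use $\Lambda-\Lambda*\R=\id$. This gives the first identity. The second follows by convolving from the right with $\delta+\F$, the inverse of $\delta-\R$. For fixed $t$, the choice $A=\G_t$ yields Eq.~(\ref{eq:linear}).

By the Dyson series and Eq.~(\ref{eq:series}), $\Lambda_t-\id$, $\F_t$ and $\R_t$ lie in the algebra generated by $\{\G_s\}$. Conversely, $\F_t$ and $\Lambda_t-\id$ lie in the algebra generated by $\{\R_s\}$. So does $\G_t=\F_t\Lambda_t^{-1}$, since $\Lambda_t^{-1}$ is a real polynomial in $\Lambda_t$.
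\end{proof}

The fixed-point equation of \cite{NBW} gives the generator from the kernel and is nonlinear. Eq.~(\ref{eq:linear}) goes in the opposite direction and is a linear Volterra equation, so its iteration converges on every bounded interval. The equality of the algebras shows that generator and kernel always have the same invariant subspaces and symmetries.

We now ask when the conversion splits into the scalar problems (\ref{eq:scalar}). Given a non-empty set $\Set$ of superoperators, an \emph{$\Set$-protocol} is a piecewise constant $\G_t$, with finitely many switches, whose values are non-negative multiples of elements of $\Set$. If $\Set$ consists of GKSL generators, every protocol is a legitimate CP-divisible dynamics. A \emph{labelling} is a list of piecewise continuous, right-continuous functions $g_1,\dots,g_{N^2}$ which gives the eigenvalues of $\G_t$ with multiplicity, and is constant on every interval where $\G_t$ is.

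\begin{prop}\label{prop:tri}
The following statements are equivalent:
\begin{itemize}
\item[i)] there is a basis of $\mathcal B(\mathcal H)$ in which all elements of $\Set$ are upper triangular;
\item[ii)] every dynamics with $\G_t$ in the span of $\Set$ has a labelling such that the eigenvalues of $\R_t$ are $r[g_\alpha](t)$ for all $t$;
\item[iii)] every $\Set$-protocol has a labelling such that $\Tr\R_t=\sum_\alpha r[g_\alpha](t)$ for all $t$.
\end{itemize}
In this case $\G_t$, $\Lambda_t$ and $\KNZ_t$ are triangular in the same basis, and
\begin{equation}\label{eq:finite}
\R=\R^{\rm d}+\sum_{j=1}^{N^2-1}(-1)^{j+1}(\mathcal Q*\F^{\rm u})^{*j}*\mathcal Q ,
\end{equation}
where $\R^{\rm d}=\operatorname{diag}(r[g_\alpha])$, $\mathcal Q=\delta-\R^{\rm d}$, and $\F^{\rm u}$ is the strictly upper triangular part of $\F$.
\end{prop}

\begin{proof}
See Appendix \ref{app:tri}.
\end{proof}

The entries of a triangular $\Lambda_t$ are finite sums of iterated integrals, by variation of constants. Under condition i), the whole kernel is therefore obtained from the scalar transforms (\ref{eq:scalar}) and finitely many quadratures. The result of \cite{MSV} is the case $\F^{\rm u}=0$. If i) fails, then for some protocol not even the sum of the eigenvalues is predicted correctly.

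\medskip\noindent\textbf{Example 1.}
Write $\mathcal D[X]\omega=X\omega X^\dagger-\frac12\{X^\dagger X,\omega\}$ and consider the decay of an $N$-level system,
\[
\G_t=-i[H_t,\cdot\,]+\sum_{i<j}\gamma_{ij}(t)\,\mathcal D\big[|i\rangle\langle j|\big],
\]
with diagonal $H_t$ and arbitrary rates. Each coherence $|i\rangle\langle j|$ is an eigenvector, and populations only flow downwards, so i) holds. For $N\ge3$ these generators do not commute in general. They have a Jordan block, for instance, when $N=3$, $\gamma_{13}=0$ and $\gamma_{12}=\gamma_{23}>0$. The phase-covariant qubit generators are also triangular, in the basis $\sigma_+,\sigma_-,\sigma_z,I$, which accounts for the observation made in \cite{MSV}.

On the other hand, self-adjoint superoperators satisfy i) only if they commute, since their commutators are then both nilpotent and skew-adjoint. The scalar relations thus already fail for some protocol made of qubit dephasings along two axes that are neither parallel nor orthogonal.

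\subsection{Lindbladian form}\label{sec:lindblad}

Prescribing a Lindbladian form means confining the generator to an affine space, for example
\begin{equation}\label{eq:form}
\mathsf V=\Big\{-i[H,\cdot\,]+\sum_a\gamma_a\mathcal D[X_a]\ :\ \gamma_a\in\mathbb R\Big\}
\end{equation}
with fixed $H$ and $X_a$. The kernel has the same form when $\R_t\in\mathsf V$ for all $t$.

\begin{prop}\label{prop:form}
Let $\mathsf V$ be the real affine hull of a set $\Set$, and $\mathsf V_0$ the real span of the differences of its elements. The following statements are equivalent:
\begin{itemize}
\item[i)] $XA\in\mathsf V_0$ for all $X\in\mathsf V_0$ and $A\in\Set$;
\item[ii)] for every dynamics, $\G_t\in\mathsf V$ for all $t$ if and only if $\R_t\in\mathsf V$ for all $t$;
\item[iii)] $\R_t\in\mathsf V$ for all $t$ whenever $\G_t$ switches once between two elements of $\Set$.
\end{itemize}
\end{prop}

\begin{proof}
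Assume i) and fix $A\in\Set$. If $\G$ or $\R$ takes values in $\mathsf V$, then $\Lambda$, $\Lambda^{-1}$, $\F$ and $\R$ lie in the real unital algebra generated by $\Set$. Right multiplication by this algebra preserves $\mathsf V_0$. By Eq.~(\ref{eq:key}), if one of $\G-A$, $\Delta$, $\R-A$ takes values in $\mathsf V_0$, then so do the other two. This proves ii), which contains iii).

Assume iii), and let $\G_t=A$ for $t<a$ and $\G_t=B$ afterwards. Then $\Delta$ vanishes before $a$, so that $\R_a-A=(B-A)e^{aA}\in\mathsf V_0$. Differentiating at $a=0$ gives $(B-A)A\in\mathsf V_0$. The elements $B-A$ with $B\in\Set$ span $\mathsf V_0$, and i) follows.
\end{proof}

The form (\ref{eq:form}) is thus common to both equations exactly when the span of the dissipators is closed under composition, and under composition on the right with $-i[H,\cdot\,]$.

Propositions \ref{prop:tri} and \ref{prop:form} concern all dynamics of a given form. For one overall rate we can go further and treat each individual dynamics.

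\begin{prop}\label{prop:max}
Let $\LL$ be a superoperator and $\gamma$ a smooth real function with $\gamma(t)=\gamma_0+ct^q+O(t^{q+1})$, where $c\neq0$ and $q\ge1$ is an integer. Put $\mathsf A=\operatorname{span}_{\mathbb R}\{\LL,\LL^2,\dots\}$. For every $\epsilon>0$:
\begin{itemize}
\item[a)] if $\G_t=\gamma(t)\LL$, then the $\R_t-\R_0$ with $0<t<\epsilon$ span $\mathsf A$;
\item[b)] if $\R_t=\gamma(t)\LL$, then the $\G_t-\G_0$ with $0<t<\epsilon$ span $\mathsf A$.
\end{itemize}
\end{prop}

\begin{proof}
See Appendix \ref{app:max}.
\end{proof}

Every non-constant real-analytic $\gamma$ satisfies the hypothesis, and b) covers every kernel $k(t)\LL$ with analytic $k\not\equiv0$. By Proposition \ref{prop:gen} the span can never exceed $\mathsf A$. We obtain the converse of Corollary 1 of \cite{MSV}.

\begin{corollary}\label{cor:single}
Let $\LL\neq0$ be a GKSL generator whose minimal polynomial has degree $d$, and let $\gamma$ be as above. If one of $\G_t$, $\R_t$ equals $\gamma(t)\LL$, then the other spans a space of dimension exactly $d-1$. It is proportional to $\LL$ if and only if $\LL=\lambda(\E-\id)$ with $\lambda>0$ and $\E$ an idempotent channel.
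\end{corollary}

\begin{proof}
Since $\LL$ preserves Hermiticity and has the eigenvalue zero, $\dim\mathsf A=d-1$. This equals one exactly when $\LL^2=-\lambda\LL$ with real $\lambda$. Boundedness of $e^{t\LL}$ then forces $\lambda>0$, and $\E=\id+\LL/\lambda=\lim_{t\to\infty}e^{t\LL}$ is an idempotent channel. The converse is immediate.
\end{proof}

For two qubit models with $d=3$ it was observed in \cite{MSV2} that an extra dephasing term is absent only for exponential waiting times. Corollary \ref{cor:single} shows that this is the rule in any dimension.

\medskip\noindent\textbf{Example 2.}
Let $n$ qubits dephase independently, $\G_t=\gamma(t)\sum_{i=1}^n(\E_i-\id)$, where $\E_i\omega=\frac12(\omega+\sigma_z^{(i)}\omega\sigma_z^{(i)})$. The algebra $\mathsf A$ contains $\E_1\cdots\E_n-\id=\lim_{t\to\infty}(e^{t\LL}-\id)$. Hence, for every non-constant analytic rate, all $2^n-1$ products of the $\sigma_z^{(i)}$ occur as Lindblad operators of the memory kernel. An $n$-body term is present although the qubits never interact.

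\section{Redfield-like approximation}\label{sec:red}

The approximation of \cite{MSV} uses the integrated kernel as a time-local generator,
\begin{equation}
\dot\Lambda^{\rm Red}_t=\R_t\Lambda^{\rm Red}_t,\qquad \Lambda^{\rm Red}_0=\id .
\end{equation}
All results of Section \ref{sec:structure} therefore describe its structure too. For a decay rate $h\ge0$, Eq.~(\ref{eq:scalar}) gives
\begin{equation}\label{eq:renewal}
-r[-h]=\sum_{j\ge1}f^{*j}\ \ge0,\qquad f(t)=h(t)\,e^{-\int_0^t\dd s\,h(s)} .
\end{equation}
This is the renewal density of a process with hazard rate $h$. The link with renewal processes was used in \cite{MSV2} for semi-Markov dynamics.

\subsection{Markovianity of the approximated dynamics}

Let $\Cone$ be the closed convex cone of generators of completely positive, respectively positive, trace-preserving semigroups. A dynamics is CP-divisible, respectively P-divisible, exactly when its generator lies in $\Cone$ at all times \cite{BLPV}.

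\begin{prop}\label{prop:div}
Let $\Set\subset\Cone\setminus\{0\}$. In the case of P-divisibility assume $N\ge3$. The following statements are equivalent:
\begin{itemize}
\item[i)] $\Lambda^{\rm Red}$ is (C)P-divisible for every $\Set$-protocol;
\item[ii)] $\Lambda^{\rm Red}$ is (C)P-divisible whenever $\G_t$ takes values in the convex cone generated by $\Set$;
\item[iii)] every element of $\Set$ has the form $\lambda(\E-\id)$, with $\lambda>0$ and $\E$ a (completely) positive trace-preserving idempotent, and all these idempotents have the same range.
\end{itemize}
\end{prop}

\begin{proof}
See Appendix \ref{app:div}.
\end{proof}

For a single generator this shows that the sufficient condition in Corollary 2 of \cite{MSV} is also necessary. The restriction $N\ge3$ cannot be dropped, since qubit Pauli maps do keep their P-divisibility \cite{MSV}. That property has no counterpart in any higher dimension. The discontinuities of the protocols play no role: $\R$ depends continuously on $\G$ in $L^1$ on bounded intervals and $\Cone$ is closed, so a counterexample persists when its rates are smoothed.

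\medskip\noindent\textbf{Example 3.}
Take three levels $0,1,e$, let $\Pi=|0\rangle\langle0|+|1\rangle\langle1|$, and define for $0\le p\le1$
\[
\E_p\,\omega=\Pi\omega\Pi+\langle e|\omega|e\rangle\big(p\,|0\rangle\langle0|+(1-p)|1\rangle\langle1|\big).
\]
Since $\E_p\E_{p'}=\E_{p'}$, these channels have a common range and do not commute. For $\G_t=\gamma(t)(\E_{p(t)}-\id)$ with $\gamma\ge0$, the approximated dynamics is CP-divisible however the branching ratio $p(t)$ varies.

\subsection{Complete positivity of the approximated dynamics}

Once CP-divisibility is lost, it is no longer clear that $\Lambda^{\rm Red}_t$ is a quantum channel. In \cite{MSV} this was checked for one family of Pauli maps. The next result settles it for all CP-divisible ones, in every dimension.

\begin{prop}\label{prop:cp}
Let $\E_1,\dots,\E_n$, $n\ge2$, be idempotent channels whose products $\E_\beta\E_{\beta'}$, $\beta\neq\beta'$, all equal the same map $\E_0$. If
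\begin{equation}\label{eq:pauli}
\G_t=\sum_{\beta=1}^n\gamma_\beta(t)(\E_\beta-\id),\qquad\gamma_\beta(t)\ge0,
\end{equation}
then $\Lambda_t^{\rm Red}$ is a convex combination of $\id,\E_0,\E_1,\dots,\E_n$ for all $t$. In particular it is completely positive and trace preserving.
\end{prop}

\begin{proof}
See Appendix \ref{app:cp}.
\end{proof}

The hypothesis holds when the $\E_\beta$ are the complete dephasings in mutually unbiased bases, with $\E_0$ the completely depolarizing channel. Eq.~(\ref{eq:pauli}) then describes the CP-divisible Pauli and generalized Pauli maps \cite{CS}.

\medskip\noindent\textbf{Example 4.}
Both hypotheses are needed. If an eigenvalue of $\Lambda_t$ decreases to a limit $x>0$, then integrating Eq.~(\ref{eq:renewal}) shows that the corresponding eigenvalue of $\Lambda^{\rm Red}_t$ tends to $y(x)=e^{1-1/x}$.

First take Example 2 with $n=3$, $\gamma\ge0$ and $\int_0^\infty\gamma=a$. The $\E_i$ commute, but their pairwise products differ. The approximated probability of going from $|{+}{+}{+}\rangle$ to $|{-}{-}{-}\rangle$ tends to
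\[
\tfrac18\big[1-3y(e^{-a})+3y(e^{-2a})-y(e^{-3a})\big]=-\tfrac18a^3+O(a^4),
\]
so even positivity fails for small $a$.

Next take the Pauli channels with eigenvalues $1-\varepsilon_t$, $1-\varepsilon_t$, $1-2\varepsilon_t$, where $\varepsilon_t$ increases from $0$ to some $\varepsilon<1/4$. This dynamics is completely positive and P-divisible. As $y$ is strictly concave on $[1/2,1]$, we have $2y(1-\varepsilon)>1+y(1-2\varepsilon)$. This violates the condition $\lambda_1+\lambda_2\le1+\lambda_3$ on the eigenvalues of a completely positive Pauli map \cite{FA}.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{4.1cm}|p{4.7cm}|p{5.4cm}|}
\hline
Property & Result of \cite{MSV} & This work\\
\hline
Scalar eigenvalue relations & hold if commuting and diagonalizable, or phase covariant & hold if and only if triangularizable\\
\hline
Common Lindbladian form & holds for one non-zero eigenvalue & holds if and only if closed under composition\\
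\hline
Divisibility preserved & holds for one non-zero eigenvalue; P-divisibility for Pauli maps & holds if and only if the idempotents of Proposition \ref{prop:div} have a common range ($N\ge3$ for P)\\
\hline
$\Lambda^{\rm Red}$ completely positive for Pauli maps & checked in one family & all CP-divisible (generalized) Pauli maps\\
\hline
\end{tabular}
\caption{Comparison with \cite{MSV}. The equivalences refer to all dynamics built from a given set of generators.}
\end{table}

\section{Summary}\label{sec:summary}

We have determined when the time-local generator and the memory kernel of a finite-dimensional open system share their structure. They always generate the same algebra. Their eigenvalues are linked one by one exactly for triangularizable sets of generators, and they have the same Lindbladian form exactly when that form is closed under composition. A single generator with a non-constant analytic rate in one equation gives rise to its whole algebra in the other. The Redfield-like approximation preserves divisibility only for generators built from idempotents with a common range, except for P-divisibility of a qubit. For CP-divisible generalized Pauli maps it nevertheless remains completely positive.

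Some questions remain open. We have not classified the qubit generators for which P-divisibility is preserved. Outside the setting of Proposition \ref{prop:max}, our converse statements concern families, and an individual dynamics may have more structure than the family it belongs to. Finally, we do not obtain a general criterion for divisibility in terms of the kernel alone.

\appendix

\section{Proof of Proposition \ref{prop:tri}}\label{app:tri}

Assume i), and let $g_\alpha(t)$ be the diagonal entries of $\G_t$. Taking a diagonal entry is multiplicative on triangular matrices. By the Dyson series and Eq.~(\ref{eq:series}), $\Lambda_t$ and $\R_t$ are therefore triangular, with diagonal entries $m_\alpha(t)=e^{\int_0^tg_\alpha}$ and $r[g_\alpha](t)$. This gives ii), and ii) implies iii).

To obtain Eq.~(\ref{eq:finite}), note that $\mathcal Q$ is the convolution inverse of $\delta+\F^{\rm d}$, where $\F^{\rm d}=\F-\F^{\rm u}$. Thus $\delta+\F=(\delta+\F^{\rm d})*(\delta+\mathcal Q*\F^{\rm u})$. We invert this product by a geometric series, which terminates because $\mathcal Q*\F^{\rm u}$ is strictly triangular. The inverse is $\delta-\R$.

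Now assume iii). We use an observation that will be needed again:
\begin{equation}\label{eq:idle}
\text{if $\G_t=0$ on $[0,1)$, then $\F^{*j}$ vanishes on $[0,j)$, and so $\R=\F$ on $[0,2)$.}
\end{equation}
Take $\LL_1,\dots,\LL_k\in\Set$ and $a_1,\dots,a_k>0$. Let $\G_t$ vanish outside $[1,2)$, and there take the values $ka_1\LL_1,\dots,ka_k\LL_k$ on consecutive intervals of length $1/k$. Applying (\ref{eq:idle}) to $\G$ and to each $g_\alpha$, we see that iii) reads $\Tr\dot\Lambda_t=\sum_\alpha\dot m_\alpha(t)$ on $[0,2)$. Integration gives
\begin{equation}\label{eq:trace}
\Tr\big(e^{a_k\LL_k}\cdots e^{a_1\LL_1}\big)=\sum_\alpha\exp\Big(\sum_{j}a_j\ell_{j\alpha}\Big),
\end{equation}
where $(\ell_{j\alpha})_\alpha$ is some ordering of the eigenvalues of $\LL_j$. The orderings may depend on $(a_1,\dots,a_k)$. However, there are finitely many of them, and a non-zero analytic function vanishes only on a null set. So one choice makes Eq.~(\ref{eq:trace}) an identity in $(a_1,\dots,a_k)$.

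Choose $\LL_1=\LL_3=A$ and $\LL_2=B$, and set all variables except $a_1,a_3$ to zero. Then $\sum_\alpha e^{a_1\ell_{1\alpha}+a_3\ell_{3\alpha}}=\sum_\alpha e^{(a_1+a_3)\ell_{1\alpha}}$. Linear independence of exponentials gives $\ell_{3\alpha}=\ell_{1\alpha}$ for all $\alpha$. The right-hand side of Eq.~(\ref{eq:trace}) is therefore annihilated by $\partial_{a_1}-\partial_{a_3}$. Applying $(\partial_{a_1}-\partial_{a_3})\partial_{a_2}\partial_{a_4}\cdots\partial_{a_k}$ at the origin yields
\[
\Tr\big(\LL_k\cdots\LL_4\,[B,A]\big)=0 .
\]
Hence $\Tr(W[A,B])=0$ for every $W$ in the complex unital algebra generated by $\Set$. All powers of $W[A,B]$ are again of this form, so $W[A,B]$ is nilpotent. McCoy's theorem \cite{McCoy} states that a set of complex matrices is simultaneously triangularizable if and only if all such $W[A,B]$ are nilpotent. This proves i). \qed

\section{Proof of Proposition \ref{prop:max}}\label{app:max}

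Let $X_t=\R_t-\R_0$ in case a) and $X_t=\G_t-\G_0$ in case b). By Proposition \ref{prop:gen}, $X_t\in\mathsf A$. Let $\xi_t(z)=\sum_{n\ge1}\xi_n(t)z^n$ be the same quantity with $\LL$ replaced by a complex number $z$. Its coefficients are real. We shall find $\nu$, $\theta>0$ and $w_0>0$ such that
\begin{equation}\label{eq:scaling}
t^\nu\xi_t(w/t^\theta)\ \longrightarrow\ \omega(w)=\sum_{n\ge1}\omega_nw^n\quad(t\to0),\qquad\omega_n\neq0\ \text{ for all }n\ge1,
\end{equation}
uniformly on $|w|\le w_0$.

This suffices. Cauchy's estimates give $\xi_n(t)=t^{n\theta-\nu}(\omega_n+o(1))$ and $|\xi_n(t)|\le Cw_0^{-n}t^{n\theta-\nu}$. In particular $X_t=\xi_t(\LL)$ for small $t$. Suppose that a real linear functional $\varphi$ vanishes on all $X_t$ with $t<\epsilon$ but not on $\mathsf A$, and let $n$ be minimal with $\varphi(\LL^n)\neq0$. Then $\varphi(X_t)=t^{n\theta-\nu}(\omega_n\varphi(\LL^n)+o(1))$, a contradiction.

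To prove (\ref{eq:scaling}) we rescale time. The relations between the scalar functions $g$, $m$ and $r$ are preserved when these are replaced by $tg(tx)$, $m(tx)$ and $tr(tx)$, with $x\in[0,1]$. By the bound after Eq.~(\ref{eq:series}), uniform convergence of the rescaled $g$ implies that of the other functions. The same holds starting from the rescaled $r$, provided $w_0$ is so small that $m$ stays away from zero.

\medskip\noindent\emph{The case $\gamma_0\neq0$.}
Take $\theta=1$, $\nu=1-q$ and $a=\gamma_0w$. The given rescaled function is $a+t^q(cwx^q+o(1))$. Hence $m\to e^{ax}$, $\dot m\to ae^{ax}$ and $r\to a$. We use Eq.~(\ref{eq:key}) with $A=a$ at $x=1$, and divide by $t^q$. In case a) the first identity gives
\[
\omega(w)=cw\Big(e^a-a\int_0^1\dd x\,x^qe^{ax}\Big)=cqw\int_0^1\dd x\,x^{q-1}e^{ax}.
\]
In case b) the second identity, divided by $m(1)$, gives
\[
\omega(w)=cw\,e^{-a}\Big(1+a\int_0^1\dd x\,x^qe^{a(1-x)}\Big)=cqw\int_0^1\dd x\,x^{q-1}e^{-ax}.
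\]
Thus $\omega_{n+1}=cq(\pm\gamma_0)^n/(n!\,(q+n))\neq0$ for all $n\ge0$.

\medskip\noindent\emph{The case $\gamma_0=0$.}
Take $\theta=q+1\ge2$ and $\nu=1$. The given rescaled function tends to $cwx^q$.

In case a) the limit is $m(x)=\sum_{n\ge0}\mu_ny^nx^{n\theta}/(n\theta)!$, with $y=cw/\theta$ and $\mu_n=(n\theta)!/n!$. As in the series for the Weibull renewal function \cite{SL}, the equation $\dot m=r+r*\dot m$ gives
\[
\omega(w)=r(1)=\sum_{n\ge1}\frac{b_ny^n}{(n\theta-1)!},\qquad\mu_n=\sum_{j=1}^nb_j\mu_{n-j}.
\]
We now use Kaluza's argument \cite{Kaluza}. We have $b_1=\mu_1>0$, and the recursion implies
\[
\mu_nb_{n+1}=\sum_{j=1}^nb_j\,(\mu_{n+1}\mu_{n-j}-\mu_n\mu_{n+1-j}).
\]
The ratios $\mu_{n+1}/\mu_n=\theta\prod_{i=1}^{\theta-1}(n\theta+i)$ are strictly increasing, so every bracket is positive. By induction all $b_n$ are positive.

In case b) the limit is $m(x)=E_\theta(yx^\theta)$, where $y=c\,q!\,w$ and $E_\theta(y)=\sum_{n\ge0}y^n/(n\theta)!$ is the Mittag-Leffler function. Hence $\omega(w)=\theta yE_\theta'(y)/E_\theta(y)$. For integer $\theta\ge2$ all zeros $-y_k$ of $E_\theta$ are real and negative \cite{Polya}. As $E_\theta$ has order $1/\theta<1$, it equals $\prod_k(1+y/y_k)$. The coefficient of $y^n$ in $\omega$ is then $(-1)^{n-1}\theta\sum_ky_k^{-n}\neq0$. \qed

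\section{Proof of Proposition \ref{prop:div}}\label{app:div}

We first prove a lemma on positive maps. It is reminiscent of Posner's theorem on products of derivations \cite{Posner}, and its third step uses the Jordan structure of positive projections \cite{ES}. The analogous statement for classical Markov chains is false, as a chain with two disconnected components shows.

\begin{lemma}\label{lem:proj}
Let $\E_1,\E_2$ be commuting positive trace-preserving idempotents with $(\id-\E_1)(\id-\E_2)=0$. If $N\ge3$, or if both maps are completely positive, then $\E_1=\id$ or $\E_2=\id$.
\end{lemma}

\begin{proof}
In the completely positive case we may tensor both maps with the identity on a qubit, so we assume $N\ge3$. Suppose that neither map is the identity. A dagger on a map denotes its dual.

\emph{Step 1: if $\Phi\neq\id$ is positive and trace preserving, only scalars commute with the range of $\id-\Phi^\dagger$.} This range is closed under adjoints. If the claim fails, the range therefore commutes with an orthogonal projection $p\neq0,I$, and we may assume that $p$ has rank at least two. For unit vectors $a\in p\mathcal H$ and $b\in(I-p)\mathcal H$, the operators $|a\rangle\langle b|$ and $|b\rangle\langle a|$ are orthogonal to the range, hence fixed by $\Phi$.

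Let $\psi_\pm$ be the projections onto $(a\pm b)/\sqrt2$. Then $\Phi(\psi_+)-\Phi(\psi_-)=\psi_+-\psi_-$. Taking the trace against $\psi_\pm$ gives $\Tr[\psi_\pm\Phi(\psi_\pm)]=1$, so $\Phi(\psi_\pm)=\psi_\pm$. Adding these two equations,
\[
Z=\Phi(|a\rangle\langle a|)-|a\rangle\langle a|=|b\rangle\langle b|-\Phi(|b\rangle\langle b|)
\]
depends on neither $a$ nor $b$. Every vector $v$ is orthogonal to some unit $a\in p\mathcal H$, whence $\langle v|Z|v\rangle\ge0$. As $Z$ is traceless, it vanishes. Thus $\Phi$ fixes a spanning set of operators, a contradiction.

\emph{Step 2: $\E_1(I)$ and $\E_2(I)$ are invertible.} Suppose $\E_1(I)\phi=0$ with $\phi\neq0$. By positivity $\E_1(\omega)\phi=0$ for all $\omega$. Since $\id-\E_2=\E_1(\id-\E_2)$, the state $\sigma=\E_2(|\psi\rangle\langle\psi|)$ satisfies $\sigma\phi=\langle\psi|\phi\rangle\psi$ for every unit vector $\psi$. If $\langle\psi|\phi\rangle\neq0$, the Cauchy-Schwarz inequality gives
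\[
\sigma\ge\frac{\sigma|\phi\rangle\langle\phi|\sigma}{\langle\phi|\sigma|\phi\rangle}=|\psi\rangle\langle\psi| .
\]
Equality holds because the traces agree. Such $\psi$ are dense, so $\E_2=\id$, a contradiction. The same argument applies with the indices exchanged.

\emph{Step 3.} Kadison's inequality \cite{Kadison} states that $\E_i^\dagger(x^2)\ge\E_i^\dagger(x)^2$ for Hermitian $x$. Let $y$ be Hermitian and fixed by $\E_i^\dagger$. Then $\E_i^\dagger(y^2)-y^2$ is positive and has zero trace against $\E_i(I)>0$, so it vanishes. The term linear in $s$ in Kadison's inequality for $y+sx$, $s\in\mathbb R$, now gives
\[
\E_i^\dagger(\{x,y\})=\{\E_i^\dagger(x),y\}.
\]
Let $x\in\ker\E_1^\dagger$ and $y\in\ker\E_2^\dagger$ be Hermitian. By hypothesis $y$ is fixed by $\E_1^\dagger$ and $x$ by $\E_2^\dagger$. So both dual maps annihilate $\{x,y\}$, and
\[
\{x,y\}=(\id-\E_1^\dagger)(\id-\E_2^\dagger)\{x,y\}=0 .
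\]
For Hermitian $x,x'\in\ker\E_1^\dagger$, the product $xx'$ therefore commutes with $\ker\E_2^\dagger$, which is the range of $\id-\E_2^\dagger$. By Step 1, $xx'$ is a scalar. Fix such an $x\neq0$. Then $x^2$ is a non-zero scalar, so every $x'$ is a multiple of $x$. Hence $x$ commutes with $\ker\E_1^\dagger$ and is itself a scalar, again by Step 1. This contradicts $\E_1^\dagger(I)=I$.
\end{proof}

Elements of $\Cone$ generate bounded semigroups. Their eigenvalues thus have non-positive real part, the eigenvalue zero is semisimple, and the only nilpotent element is $0$. If $P$ is idempotent and $-P\in\Cone$, then $\id-P=\lim_{a\to\infty}e^{-aP}$ is (completely) positive and trace preserving.

\medskip\noindent\emph{iii) implies ii).}
Idempotents with a common range satisfy $\E\E'=\E'$, and their convex combinations are idempotents with the same range. Hence $\G_t=\lambda_t(\E_t-\id)$ with $\lambda_t\ge0$ and $\G_t\G_s=-\lambda_s\G_t$. The Dyson series gives $\F_t=e^{-\int_0^t\lambda}\,\G_t\in\Cone$. It follows that $\F_t\F_s=-f(s)\F_t$, where $f(s)=\lambda_se^{-\int_0^s\lambda}\ge0$. By Eq.~(\ref{eq:series}),
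\[
\R=\F+\F*\sum_{j\ge1}f^{*j},
\]
which takes values in $\Cone$. Clearly ii) implies i).

\medskip\noindent\emph{i) implies iii).}
Let $M$ and $M'$ be finite products of maps $e^{a\LL}$ with $a\ge0$ and $\LL\in\Set$, and put $T=\id-M$. We claim that
\begin{equation}\label{eq:cone}
(M'-\id)M\in\Cone,\qquad\qquad -T^j\in\Cone\quad(j\ge1).
\end{equation}
For the first claim, use a protocol that is idle on $[0,1)$, produces $M$ during $[1,3/2)$, and produces $M'$ during $[3/2,2)$. By (\ref{eq:idle}), $\int_{3/2}^2\R=M'M-M$.

For the second, produce $M$ during $[1,1+\epsilon)$ with $j\epsilon<1$, and stay idle otherwise. Then $\F^{*i}$ is supported in $[i,i+i\epsilon]$, so only the term $i=j$ of Eq.~(\ref{eq:series}) contributes on $[j,j+1)$. Hence $\int_j^{j+1}\R=(-1)^{j+1}(M-\id)^j=-T^j$. Both integrals lie in $\Cone$ by i).

In particular $-T^j$ and $-T(\id-T)^j$ belong to $\Cone$ for all $j\ge1$. An eigenvalue $\tau$ of $T$ thus has $\operatorname{Re}\tau^j\ge0$ for all $j$, which forces $\tau\ge0$. Also $\tau(1-\tau)\ge0$, and $\tau\neq1$ because $M$ is invertible. The spectrum of $T$ therefore lies in $[0,1)$.

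Suppose $T\neq0$. Let $\tau_+$ and $\tau_-$ be its largest and smallest non-zero eigenvalues, with spectral projections $P_\pm$. As $j\to\infty$, the normalized maps $T^j$ and $T(\id-T)^j$ converge to positive multiples of
\[
(T-\tau_+)^{s_+}P_+\qquad\text{and}\qquad(\tau_--T)^{s_-}P_- ,
\]
where $s_\pm$ are the largest exponents for which these maps are non-zero. The negatives of both limits lie in $\Cone$, so they are not nilpotent. Hence $s_\pm=0$ and $-P_\pm\in\Cone$. If $\tau_+\neq\tau_-$, the maps $\id-P_\pm$ contradict Lemma \ref{lem:proj}. We conclude that, for every $M$,
\begin{equation}\label{eq:quadratic}
T^2=\tau T\quad\text{for some }\tau\in[0,1].
\end{equation}

Apply this to $M=e^{a\LL}$, divide by $a^2$ and let $a\to0$. This gives $\LL^2=-\lambda\LL$, with $\lambda>0$ since $\LL$ is not nilpotent. Every element of $\Set$ is thus of the form $-\lambda P=\lambda(\E-\id)$, with $\E=\id-P$ as in iii).

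It remains to compare the ranges. Let $-\lambda P$ and $-\mu Q$ be two elements of $\Set$, and put $Z=Q(\id-P)$. Their exponentials are $\id-\eta P$ and $\id-\vartheta Q$, with $\eta,\vartheta\in[0,1)$. The first relation in (\ref{eq:cone}) gives $-Z\in\Cone$ in the limit $\eta\to1$. In the same limit, Eq.~(\ref{eq:quadratic}) for $M=(\id-\vartheta Q)(\id-\eta P)$ shows that $T=P+\vartheta Z$ obeys $T^2=\tau T$. Since $TP=P\neq0$, we have $\tau=1$. So $P+\vartheta Z$ is idempotent for all $\vartheta\in[0,1)$, and the coefficient of $\vartheta^2$ gives $Z^2=0$. As $-Z\in\Cone$, this forces $Z=0$. The range of $\id-P$ is therefore contained in $\ker Q$, which is the range of $\id-Q$. By symmetry the two ranges coincide. \qed

\section{Proof of Proposition \ref{prop:cp}}\label{app:cp}

Let $h=\sum_\beta\gamma_\beta$ and $h_\beta=h-\gamma_\beta$. With $f$ as in Eq.~(\ref{eq:renewal}), define the renewal function
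\[
V(t)=1+\int_0^t\dd s\sum_{j\ge1}f^{*j}(s),
\]
which solves $V=1+f*V$. Define $V_\beta$ from $h_\beta$ in the same way. We need the following inequality, which has the form of the Loomis-Whitney inequality.

\begin{lemma}\label{lem:renewal}
For all $t\ge0$ one has $1\le V_\beta(t)\le V(t)$ and $V(t)^{n-1}\le\prod_{\beta=1}^nV_\beta(t)$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction.} Fix $t$. For bounded measurable $k,h\ge0$ on $[0,t]$, with primitives $K,H$ vanishing at $0$, put
\begin{equation}\label{eq:p}
p(k,h)=1-\int_0^t\dd s\,he^{-H-K}=e^{-H(t)-K(t)}+\int_0^t\dd s\,ke^{-H-K}>0 .
\end{equation}
Let $W$ be positive, non-decreasing and locally Lipschitz, and let $k(s)=\dot W(t-s)/W(t-s)$. Then $W(t-s)=W(t)e^{-K(s)}$, so that
\[
W(t)-(f*W)(t)=W(t)\,p(k,h).
\]
If this quantity is at least $1$ for all $t$, then $W\ge V$, as one sees by iteration using $f\ge0$. If it is at most $1$ for all $t$, then $W\le V$.

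Let $k_\beta$ be the function obtained from $W=V_\beta$. The renewal equation for $V_\beta$ reads $V_\beta(t)\,p(k_\beta,h_\beta)=1$. The second form in Eq.~(\ref{eq:p}) gives $p(k_\beta,h)\le p(k_\beta,h_\beta)$, and therefore $V_\beta\le V$. Next take $W=(\prod_\beta V_\beta)^{1/(n-1)}$, for which $k=\sum_\beta k_\beta/(n-1)$. The lemma follows once we show
\begin{equation}\label{eq:race}
p(k,h)^{n-1}\ge\prod_\beta p(k_\beta,h_\beta).
\end{equation}

\emph{Step 2: a variational formula.} For any $k,h$ as in Eq.~(\ref{eq:p}) we use the following form of the Gibbs variational principle. For bounded measurable $\phi$, let $Q(s)=\exp(-\int_0^ske^\phi)$ and $\chi(\phi)=\phi e^\phi-e^\phi+1\ge0$. Then
\begin{equation}\label{eq:gibbs}
-\log p(k,h)=\min_\phi\int_0^t\dd s\,Q\,\big[h+k\chi(\phi)\big].
\end{equation}
To see this, let $\psi(s)$ be $-\log p$ computed on $[s,t]$ instead of $[0,t]$. Then $\psi(t)=0$ and $-\dot\psi=h-k(e^\psi-1)$. Hence
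\[
-\frac{\dd}{\dd s}(Q\psi)=Q\big[h+k(e^\phi\psi-e^\psi+1)\big]\le Q\big[h+k\chi(\phi)\big],
\]
with equality for $\phi=\psi$. Integrating over $[0,t]$ proves Eq.~(\ref{eq:gibbs}).

\emph{Step 3: sorting.} Let $\phi_\beta$ be a minimizer for $(k_\beta,h_\beta)$, with corresponding function $Q_\beta$. At each $s$, sort the indices so that $Q_{(1)}(s)\le\dots\le Q_{(n)}(s)$, breaking ties by the original index. Reorder $k_\beta(s)$ and $\phi_\beta(s)$ by the same permutation, obtaining $k_{(j)}$ and $\phi_{(j)}$. The $Q_{(j)}$ are Lipschitz, and two Lipschitz functions have the same derivative almost everywhere on the set where they agree. Hence $Q_{(j)}(s)=\exp(-\int_0^sk_{(j)}e^{\phi_{(j)}})$. Moreover,
\[
\sum_\beta h_\beta Q_\beta=h\sum_\beta Q_\beta-\sum_\beta\gamma_\beta Q_\beta\ \ge\ h\sum_{j<n}Q_{(j)} .
\]
Using $\phi_{(j)}$ as a trial function in Eq.~(\ref{eq:gibbs}), we obtain
\begin{align*}
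-\sum_{j<n}\log p(k_{(j)},h)&\le\int_0^t\dd s\sum_{j<n}Q_{(j)}\big[h+k_{(j)}\chi(\phi_{(j)})\big]\\
&\le\int_0^t\dd s\sum_\beta Q_\beta\big[h_\beta+k_\beta\chi(\phi_\beta)\big]=-\sum_\beta\log p(k_\beta,h_\beta).
\end{align*}
Finally, $k\ge\sum_{j<n}k_{(j)}/(n-1)$, so convexity of the exponential gives $e^{-K}\le\sum_{j<n}e^{-K_{(j)}}/(n-1)$. By the first form in Eq.~(\ref{eq:p}) and the inequality of arithmetic and geometric means,
\[
p(k,h)\ge\frac1{n-1}\sum_{j<n}p(k_{(j)},h)\ge\Big(\prod_{j<n}p(k_{(j)},h)\Big)^{1/(n-1)} .
\]
The last two estimates together give Eq.~(\ref{eq:race}).
\end{proof}

We now prove the proposition. The maps $\E_0$, $\Pi_\beta=\E_\beta-\E_0$ and $\Pi_*=\id-\E_0-\sum_\beta\Pi_\beta$ are mutually annihilating idempotents, and $\G_t=-\sum_\beta h_\beta\Pi_\beta-h\Pi_*$. By Eqs.~(\ref{eq:series}) and (\ref{eq:renewal}), $\R_t=-\sum_\beta\dot V_\beta\Pi_\beta-\dot V\Pi_*$. Therefore
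\[
\Lambda^{\rm Red}_t=e^{1-V}\Big[\id+\sum_\beta\big(e^{V-V_\beta}-1\big)\E_\beta+\Big(e^{V-1}-1-\sum_\beta\big(e^{V-V_\beta}-1\big)\Big)\E_0\Big].
\]
The coefficients sum to one, and those of the $\E_\beta$ are non-negative by Lemma \ref{lem:renewal}. It remains to check the coefficient of $\E_0$.

Put $s_\beta=\log(V/V_\beta)\ge0$. Lemma \ref{lem:renewal} says that $\sum_\beta s_\beta\le\log V$. The function $\zeta(s)=\exp[V(1-e^{-s})]-1$ is increasing and vanishes at $0$. It is convex on $[0,\log V]$, because $\zeta''=Ve^{-s}(Ve^{-s}-1)(\zeta+1)$. It is therefore superadditive on this interval, and
\[
\sum_\beta\big(e^{V-V_\beta}-1\big)=\sum_\beta\zeta(s_\beta)\le\zeta(\log V)=e^{V-1}-1 .
\]
The coefficient of $\E_0$ is thus non-negative as well. \qed

\end{document}
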